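\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof that high girth forces induced subdivisions of $K_{d+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that, for every $d\ge 3$, minimum degree $d$ and girth $281$ force an \emph{induced} subdivision of $K_{d+1}$. Gir\~ao and Hunter obtained this conclusion when both the degree and the girth are at least $10^8$, and Kuang and Wang obtained it for all $d\ge3$ with girth $8\cdot10^6$.
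\end{abstract}

\maketitle

\section{Introduction}

Much of extremal graph theory is about the large structures that a degree condition forces, and subdivisions of cliques are among the oldest examples. By theorems of Bollob\'as and Thomason~\cite{BT98} and of Koml\'os and Szemer\'edi~\cite{KS}, the average degree needed to force a subdivision of $K_t$ has order $t^2$. Once $4$-cycles are forbidden, average degree linear in $t$ is enough, as Mader conjectured and Liu and Montgomery~\cite{LM} proved.

For graphs of high girth the exact answer is known in terms of the minimum degree. Mader~\cite{Mader98} showed that minimum degree $d$ and sufficiently large girth force a subdivision of $K_{d+1}$, which is the largest clique subdivision that a $d$-regular graph can contain. K\"uhn and Osthus~\cite{KO02,KO06} proved that the girth need not grow with $d$, and that $27$ suffices.

In~\cite{KO06} they also recorded a question of Shi: if the girth is large enough, can the subdivision be taken to be \emph{induced}? Gir\~ao and Hunter~\cite{GH} proved that it can when $d\ge10^8$ and the girth is at least $10^8$. Kuang and Wang~\cite{KW} then covered every $d\ge3$, with girth $8\cdot 10^6$. We give a much shorter proof of both theorems, which also yields smaller constants.

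\begin{theorem}\label{thm:main}
For every $d\ge3$, every graph with minimum degree at least $d$ and girth at least $281$ contains an induced subdivision of $K_{d+1}$. For $d\ge10^5$, girth at least $65$ suffices.
\end{theorem}

\noindent The constants are simply those that the argument produces. Apart from Chebyshev's inequality, the only result we quote is that highly connected graphs are highly linked.

We keep the framework of the key lemma of Gir\~ao and Hunter. The graph is partitioned into shallow trees, as in the work of Thomassen~\cite{Thomassen}, Mader~\cite{Mader98} and K\"uhn and Osthus~\cite{KO02}. A random set of trees is selected, and the subdivision is found by a linkage in an auxiliary graph on the selected trees. In both~\cite{GH} and~\cite{KW} this step needs a bound on the maximum degree, so vertices of large degree require several further lemmas and a case analysis. The step itself uses the Lov\'asz Local Lemma, followed by repeated extraction of highly connected subgraphs with small boundary~\cite{PTT}. Two changes make all of this unnecessary.

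First, we orient the graph with out-degrees at most $d$, and discard a path between two selected trees only if it has an \emph{out}-neighbour in a third. An unwanted edge is then ruled out at its tail, so large degrees do no harm. Sampling along a degeneracy order is a familiar device, and is used in~\cite{GH,KW} for the unbalanced cases; here we apply it to the paths themselves. Second, we run Mader's proof~\cite{Mader72} that dense graphs have highly connected subgraphs, counting stars in place of edges. The resulting Lemma~\ref{lem:stars} needs no assumption on the degrees or the girth, and its hypothesis can be verified in expectation.

\section{Preliminaries}

We begin with the linkage theorem and two standard observations. All graphs are finite and simple. A graph on at least $2t$ vertices is \emph{$t$-linked} if, for all distinct vertices $a_1,\dots,a_t,b_1,\dots,b_t$, it has vertex-disjoint paths joining $a_i$ to $b_i$ for $i=1,\dots,t$. Bollob\'as and Thomason~\cite{BT96} showed that connectivity linear in $t$ implies this property. We use the following form of their result.

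\begin{theorem}[Thomas and Wollan~\cite{TW}]\label{thm:linked}
Every $10t$-connected graph is $t$-linked.
\end{theorem}

\begin{lemma}\label{lem:orient}
Every graph with minimum degree at least $d\ge1$ has an induced subgraph with minimum degree at least $d$ whose edges can be oriented so that all out-degrees are at most $d$.
\end{lemma}

\begin{proof}
Let $G$ be a smallest non-empty induced subgraph with minimum degree at least $d$. Every non-empty proper induced subgraph of $G$ has a vertex of degree at most $d-1$, and hence $G$ itself has a vertex of degree at most $d$. So we can delete the vertices of $G$ one at a time, each having at most $d$ remaining neighbours when it is deleted. Orient every edge away from the end that is deleted first.
\end{proof}

In a rooted tree, the \emph{depth} of a vertex is its distance from the root, and each vertex counts as one of its own descendants.

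\begin{lemma}\label{lem:trees}
Let $r\ge1$ and let $G$ be a graph with girth greater than $8r+2$. There are a set $X\subseteq V(G)$ and trees $T_x\subseteq G$ rooted at the vertices $x\in X$, whose vertex sets partition $V(G)$, such that:
\begin{enumerate}[(i)]
\item every vertex of $T_x$ has depth at most $2r$;
\item if a vertex of $T_x$ has depth less than $r$, then all its neighbours in $G$ lie in $T_x$;
\item each $T_x$ is induced in $G$, and at most one edge of $G$ joins any two of the trees.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be a maximal set of vertices at pairwise distance greater than $2r$. Every vertex is within distance $2r$ of $X$. Give each vertex outside $X$ a parent, chosen among its neighbours that are closer to $X$. This defines trees $T_x$ satisfying~(i), in which the root of each vertex is a nearest member of $X$. A vertex within distance $r$ of $x$ is at distance greater than $r$ from every other root, so it lies in $T_x$. This gives~(ii). Finally, a failure of~(iii) would create a cycle of length at most $8r+2$.
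\end{proof}

\section{Subdivisions with prescribed stars}

The lemma of this section finds a subdivision, not necessarily induced, with control over the edges at its branch vertices. A \emph{$d$-star} is a subgraph isomorphic to $K_{1,d}$.

\begin{lemma}\label{lem:stars}
Let $d\ge3$ and $k=8d^2$. Let $\mathcal F$ be a family of more than $12k|V(H)|$ $d$-stars in a graph $H$. Suppose that each vertex is the centre of at most $24k$ members of $\mathcal F$, and that members with the same centre are edge-disjoint. Then $H$ contains a subdivision of $K_{d+1}$ in which the $d$ edges at each branch vertex form a member of $\mathcal F$.
\end{lemma}

\begin{proof}
For $U\subseteq V(H)$, let $s(U)$ be the number of members of $\mathcal F$ contained in $H[U]$. Each edge lies in at most two members of $\mathcal F$, one centred at each end. Therefore $s(U)\le|U|^2$, and
\begin{equation}\label{eq:degree}
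\text{each $v\in U$ lies in at most $2\deg_{H[U]}(v)$ of the stars counted by $s(U)$.}
\end{equation}
Call $U$ \emph{heavy} if
\[
|U|\ge6k\qquad\text{and}\qquad s(U)>12k(|U|-3k).
\]
The set $V(H)$ is heavy, since $12k|V(H)|<|\mathcal F|\le|V(H)|^2$. Let $U$ be a minimal heavy set. Then $s(U)>6k|U|$, and so $|U|>6k$. By minimality, deleting any vertex from $U$ destroys more than $12k$ stars. Thus $H[U]$ has minimum degree greater than $6k$, by~\eqref{eq:degree}.

We claim that $H[U]$ is $k$-connected. If not, then $U=A\cup B$, where $|A\cap B|<k$ and the sets $A\setminus B$ and $B\setminus A$ are non-empty with no edge between them. The minimum degree gives $|A|,|B|>6k$, and neither set is heavy. A star in $H[U]$ lies inside $A$ or inside $B$ unless its centre is in $A\cap B$. Hence
\[
s(U)\le s(A)+s(B)+24k|A\cap B|\le 12k\bigl(|U|+3|A\cap B|-6k\bigr)<12k(|U|-3k),
\]
a contradiction.

Any collection of at most $d$ stars covers at most $d(d+1)\le k$ vertices. By~\eqref{eq:degree}, these vertices meet at most $2k|U|<s(U)$ of the members of $\mathcal F$ in $H[U]$. We can therefore greedily choose $d+1$ vertex-disjoint members of $\mathcal F$ in $H[U]$. Number them $0,\dots,d$, and label the leaves of the $i$th star $u_{ij}$, for $j\ne i$. Deleting the $d+1$ centres from $H[U]$ leaves a graph of connectivity at least $k-d-1\ge10\binom{d+1}{2}$. By Theorem~\ref{thm:linked}, this graph has vertex-disjoint paths joining $u_{ij}$ to $u_{ji}$ for all $i<j$. These paths and the stars form the required subdivision.
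\end{proof}

\section{Main proofs}

\subsection{Key proposition}

Both parts of Theorem~\ref{thm:main} are instances of the following statement.

\begin{proposition}\label{prop:key}
Let $d\ge3$ and $r\ge1$ be integers with
\begin{equation}\label{eq:r}
(d-1)^{r-1}\ge3072(2r+1)d^3 .
\end{equation}
Then every graph $G$ with minimum degree at least $d$ and girth at least $12r+5$ contains an induced subdivision of $K_{d+1}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:orient}, we may assume that $G$ is oriented with all out-degrees at most $d$. Paths, neighbours and degrees will always refer to the underlying undirected graph. Take $X$ and the trees $T_x$ from Lemma~\ref{lem:trees}, and put
\[
k=8d^2,\qquad M=(4r+2)d,\qquad p=\frac1{2M}.
\]

Suppose that an edge of $G$ joins two distinct trees $T_x$ and $T_y$. Let $P_{xy}$ be the unique $x$--$y$ path in the tree formed by $T_x$, $T_y$ and this edge. Let $C_{xy}$ be the set of roots $w\in X\setminus\{x,y\}$ such that some edge is directed from $P_{xy}$ to $T_w$. Since $P_{xy}$ has at most $4r+2$ vertices, we have $|C_{xy}|\le M$.

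Choose $S\subseteq X$ by including each root independently with probability $p$. Let $H$ be the graph on $S$ in which $x$ and $y$ are adjacent if $P_{xy}$ is defined and $C_{xy}\cap S=\varnothing$. Call a $d$-star in $H$ with centre $x$ \emph{spread} if the paths $P_{xy}$ to its leaves $y$ leave $x$ along $d$ different edges of $G$. We first show that, whatever $S$ is, a subdivision in $H$ built on spread stars is all we need.

\begin{claim}\label{clm:lift}
Suppose that $H$ contains a subdivision $K$ of $K_{d+1}$ in which the edges at each branch vertex form a spread star. Then $G$ contains an induced subdivision of $K_{d+1}$.
\end{claim}

\begin{proof}
Let $J$ be the union of the paths $P_{xy}$ over $xy\in E(K)$. It consists of the trees $J_w=J\cap T_w$ for $w\in V(K)$, together with one joining edge for each edge of $K$. Each $J_w$ is a union of paths starting at the root $w$.

We check that $J$ is induced. Let $uv$ be an edge of $G$, directed from $u$ to $v$, with both ends in $J$. If $u$ and $v$ lie in the same tree $T_w$, then one is the parent of the other. Since $J_w$ contains the path from the child to the root, it contains $uv$. If they lie in different trees, choose $xy\in E(K)$ with $u\in V(P_{xy})$, and $w\in V(K)$ with $v\in V(T_w)$. As $w\in S$ and $C_{xy}\cap S=\varnothing$, we must have $w\in\{x,y\}$. So $uv$ is the unique edge between $T_x$ and $T_y$, and it lies on $P_{xy}$.

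If $w$ is a branch vertex of $K$, then $J_w$ consists of $d$ paths that meet only in $w$, with a joining edge at the far end of each. For every other $w\in V(K)$, exactly two joining edges meet $J_w$. Keep the path in $J_w$ between their ends, which may be a single vertex, and delete all other vertices of $J_w$. What remains is a subdivision of $K$, and so of $K_{d+1}$. It is induced in $G$, because it was obtained from $J$ by deleting vertices.
\end{proof}

Next we show that a selected root is likely to have many edges of $H$ in any given direction. The independence argument is that of Gir\~ao and Hunter~\cite{GH}, in the quantitative form given by Kuang and Wang~\cite{KW}.

\begin{claim}\label{clm:branch}
Let $x\in X$ and let $z$ be a neighbour of $x$ in $G$. Conditional on $x\in S$, with probability greater than $1-\frac1{2d}$ there are at least $24k$ edges $xy\in E(H)$ for which $P_{xy}$ begins with the edge $xz$.
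\end{claim}

\begin{proof}
Let $L$ be the set of descendants of $z$ at depth $r$ in $T_x$. By Lemma~\ref{lem:trees}(ii) and~(iii), every vertex of depth less than $r$ has at least $d-1$ children, so $|L|\ge(d-1)^{r-1}$. For each $\ell\in L$, choose a leaf of $T_x$ that descends from $\ell$. As $T_x$ is induced, this leaf has a neighbour in some other tree $T_{y(\ell)}$. The path $P_{xy(\ell)}$ then begins with $xz$ and passes through $\ell$. Put
\[
W_\ell=\{y(\ell)\}\cup C_{xy(\ell)}\subseteq X\setminus\{x\}.
\]

The sets $W_\ell$ are pairwise disjoint. Indeed, given $w\in W_\ell$, follow $P_{xy(\ell)}$ from $x$ to its first vertex with a neighbour in $T_w$, step to that neighbour, and continue inside $T_w$ to $w$. This is an $x$--$w$ path of length at most $(4r+1)+1+2r=6r+2$. By Lemma~\ref{lem:trees}(ii) it cannot leave $P_{xy(\ell)}$ before $\ell$, so it is at $\ell$ after exactly $r$ steps. If $w$ belonged to two of the sets, we would have two different $x$--$w$ paths of length at most $6r+2$. Their union would contain a cycle of length at most $12r+4$, which is impossible.

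Now condition on $x\in S$. The vertices $y(\ell)$ are distinct, and $xy(\ell)\in E(H)$ exactly when $S\cap W_\ell=\{y(\ell)\}$. These events are independent, and each has probability at least $p(1-p)^M\ge p/2$. Let $Y$ be the number of them that occur. By~\eqref{eq:r}, its mean $\mu$ satisfies
\[
\mu\ge\frac{(d-1)^{r-1}}{8(2r+1)d}\ge384d^2=48k .
\]
The variance of $Y$ is at most $\mu$, so Chebyshev's inequality gives
\[
\mathbb P(Y<24k)\le\mathbb P(Y<\mu/2)\le\frac4\mu<\frac1{2d}.\qedhere
\]
\end{proof}

For each $x\in X$, fix in advance $d$ neighbours of $x$ in $G$. Call $x$ \emph{good} if $x\in S$ and the event in Claim~\ref{clm:branch} holds for each of these neighbours. By the union bound, $\mathbb P(x\text{ is good})>p/2$. The expected number of good roots thus exceeds $\mathbb E|S|/2$, and we may fix an outcome in which more than $|S|/2$ roots are good.

At a good root $x$ we have $d$ disjoint sets of $24k$ edges of $H$, one set for each of the fixed neighbours. Taking one edge from each set at a time, we form $24k$ edge-disjoint spread stars with centre $x$. Altogether this gives more than $12k|V(H)|$ stars, and they satisfy the hypotheses of Lemma~\ref{lem:stars}. That lemma provides the subdivision required in Claim~\ref{clm:lift}, and the proposition follows.
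\end{proof}

\subsection{Proof of theorem}

It only remains to choose $r$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ratio $(d-1)^{22}/d^3$ increases with $d$, and $2^{22}>3072\cdot47\cdot3^3$. So~\eqref{eq:r} holds with $r=23$ for every $d\ge3$, and Proposition~\ref{prop:key} applies with girth $12\cdot23+5=281$. If $d\ge10^5$, then $(d-1)^4/d^3\ge d-4>3072\cdot11$. In this case we may take $r=5$, which gives girth $65$.
\end{proof}

\end{document}
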